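\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\operatorname{cl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Polynomial maps of the real plane with dense orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the polynomial map
$(x,y)\mapsto(x^5-6x^3y^2+xy^4-30,\ 4x^4y-4x^2y^3)$ has an orbit that is dense
in $\R^2$. More precisely, its periodic points are dense, and the iterates of
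any non-empty open set eventually cover any given compact set. We find maps
with the same properties on $\R^N$ for all $N\ge2$. Consequently a non-zero real
separable Fr\'echet space carries a hypercyclic polynomial exactly when its
dimension is not one. The infinite-dimensional case of this statement is a
theorem of Bernardes and Peris.
\end{abstract}

\maketitle

\section{Introduction}

A continuous self-map of a topological vector space is called
\emph{hypercyclic} when one of its forward orbits is dense. For linear maps
this can only happen in infinite dimension (Rolewicz~\cite{Rol}; see \cite{GP}
for the general theory). The study of hypercyclic polynomials began with
Bernardes~\cite{Ber}, who showed that a homogeneous polynomial of degree at
least two on a Banach space is never hypercyclic. Peris~\cite{Per} found
non-homogeneous examples on Banach spaces, and homogeneous examples exist on
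some non-normable spaces (see \cite{CM} and the references there).

\begin{definition}\label{def:mix}
A continuous map $P\colon X\to X$ is \emph{mixing} if, for all non-empty open
sets $U,V\subseteq X$, the set $P^n(U)$ meets $V$ for all large $n$. It is
\emph{chaotic} if it is hypercyclic and its periodic points are dense.
\end{definition}

By Birkhoff's transitivity theorem \cite[Ch.~1]{GP}, a mixing map of a non-zero
separable Fr\'echet space has a dense $G_\delta$ set of points with dense orbit.
The general existence theorem is due to Bernardes and Peris~\cite{BP}:
\emph{every real or complex infinite-dimensional separable Fr\'echet space
admits mixing polynomials of every positive degree.} It leaves the question of
which finite-dimensional spaces carry a hypercyclic polynomial.

There is no topological obstruction in the plane. Besicovitch~\cite{Bes}
constructed a homeomorphism of $\R^2$ with a dense orbit, and the complex
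exponential has a dense orbit by a theorem of Misiurewicz~\cite{Mis}. The
difficulty with a polynomial lies in its terms of highest degree, which usually
drive an open set of points to infinity. We know of no published example of a
hypercyclic polynomial on any $\R^N$. Here we settle the question for real
spaces: such polynomials exist if and only if $N\ge2$.

\subsection*{Notation}
We identify $\R^2$ with $\C$ and write $z=x+iy=re^{i\theta}$. The word
``polynomial'' always refers to the real coordinates. The $n$th iterate of a map
$P$ is $P^n$, and $\cl$ denotes closure. A point $z$ is \emph{regular} for $P$
if the derivative $DP(z)$ is invertible. It is a \emph{regular preimage} of $p$
if, for some $n\ge0$, we have $P^n(z)=p$ and $DP^n(z)$ is invertible.

\subsection*{Main results}

\begin{theorem}\label{thm:main}
Let $F\colon\R^2\to\R^2$ be the map $F(z)=z^4\Re z-30$, that is,
\begin{equation}\label{eq:F}
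F(x,y)=\bigl(x^5-6x^3y^2+xy^4-30,\ \ 4x^2y(x^2-y^2)\bigr).
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $U$ is open and non-empty and $K$ is compact, then $K\subseteq F^n(U)$
for all large $n$.
\item The periodic points of $F$ are dense.
\end{enumerate}
In particular $F$ is mixing, hypercyclic and chaotic.
\end{theorem}

\begin{theorem}\label{thm:higher}
For every $N\ge2$ there is a polynomial map of $\R^N$, of degree five and with
integer coefficients, that has properties \textup{(i)} and \textup{(ii)}.
\end{theorem}

\begin{corollary}\label{cor:main}
For a non-zero real separable Fr\'echet space $X$ the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ carries a mixing polynomial;
\item $X$ carries a hypercyclic polynomial;
\item $\dim X\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Birkhoff's theorem shows that (a) implies (b). Theorem~\ref{thm:higher} and
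\cite{BP} show that (c) implies (a). It remains to exclude $X=\R$. An orbit of
an affine map of $\R$ is finite, converges, or tends to infinity. A polynomial
$P$ of degree at least two satisfies $|P(x)|\ge2|x|$ for large $|x|$, so each
orbit is bounded or tends to infinity. In no case is the orbit dense.
\end{proof}

The mechanism behind Theorem~\ref{thm:main} is the following. Far from the
origin, $F$ roughly raises the modulus to the fifth power and multiplies the
angle by four modulo $\pi$. An escaping open set is therefore spread over all
directions and meets the imaginary axis, where the leading term vanishes. A thin
part of it is then thrown back to a neighborhood of the repelling fixed point
$2$. To control \emph{every} open set we use the hyperbolic area $dx\,dy/y^2$,
which is expanded by the leading term and preserved by the translation.

Two groups of earlier ideas are close to this. The plan of first forcing each
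open set to meet the invariant real axis comes from the exponential map
\cite{Mis}, and Shen and Rempe-Gillen~\cite{SR} treat that map by means of
hyperbolic expansion. The influence of zeros of the leading term on escape rates
was studied in $\C^2$ by Dinh, Dujardin and Sibony~\cite{DDS}, and rational maps
with dense indeterminacy orbits appear in Diller and Guedj~\cite{DG}. The proofs
of our two theorems use no result from these papers.

\section{A criterion for chaos}\label{sec:criterion}

\begin{definition}\label{def:adm}
A polynomial map $P$ of $\R^N$ is \emph{admissible} if there are a regular fixed
point $p$, a dense open set $\Omega\subseteq\R^N$ and a continuous map
$\gamma\colon\Omega\to\Omega$ with $P\circ\gamma=\mathrm{id}$, such that:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $\gamma^k\to p$ uniformly on compact subsets of $\Omega$;
\item every compact subset of $\R^N$ is the image under $P$ of a compact subset
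of $\Omega$;
\item the regular preimages of $p$ are dense in $\R^N$.
\end{enumerate}
\end{definition}

Part (a) of the next lemma is a variant of the snap-back repeller argument of
Marotto~\cite{Mar}.

\begin{lemma}\label{lem:criterion}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item An admissible map has properties \textup{(i)} and \textup{(ii)} of
Theorem~\ref{thm:main}.
\item The Cartesian product of two admissible maps is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U$ be open and non-empty. By (A3) and the inverse function theorem
there are $n\ge0$, a closed ball $B$ centered at $p$ and a continuous map
$\psi\colon B\to U\cap\Omega$ with $P^n\circ\psi=\mathrm{id}$.

Given a compact set $K$, write $K=P(K')$ with $K'\subseteq\Omega$ compact. For
all large $k$ we have $\gamma^k(K')\subseteq B$, and so
$K\subseteq P^{k+1}(B)\subseteq P^{n+k+1}(U)$. This is (i).

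For large $k$ the map $\gamma^k\circ\psi$ sends $B$ into itself, so it has a
fixed point $b$ by Brouwer's theorem. Then $P^k(b)=\psi(b)$ and
$P^n(\psi(b))=b$. Hence $\psi(b)\in U$ is periodic, which is (ii).

(b) Take the products of the data $p,\Omega,\gamma$. Conditions (A1) and (A2)
are clear. Since the fixed points are regular, the time $n$ in the definition of
a regular preimage can be increased at will. A pair of regular preimages is
therefore a regular preimage for the product, which gives (A3).
\end{proof}

\begin{lemma}\label{lem:closed}
Let $S$ be the closure of the set of regular preimages of a point $p$ under a
polynomial map $P$. If $z$ is regular and $P(z)\in S$, then $z\in S$.
Consequently, if $U$ is an open set of regular points that is disjoint from
$S$, then $P(U)$ is open and disjoint from $S$.
\end{lemma}

\begin{proof}
The local inverse of $P$ that sends $P(z)$ to $z$ is continuous, and it takes
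regular preimages of $p$ to regular preimages of $p$.
\end{proof}

\section{Four lemmas on the planar map}\label{sec:lemmas}

In polar coordinates,
\begin{equation}\label{eq:polar}
F(re^{i\theta})+30=r^5\cos\theta\;e^{4i\theta}.
\end{equation}
Where $\cos\theta\ne0$, the map $F+30$ has a triangular derivative in the
coordinates $(\ln r,\theta)$, with diagonal entries $5$ and $4$. Hence
\begin{equation}\label{eq:jac}
J(z):=\det DF(z)=20\,\frac{|F(z)+30|^2}{|z|^2}=20\,r^8\cos^2\theta .
\end{equation}
So the non-regular points form the imaginary axis $L$, and $F(L)=\{-30\}$.

By \eqref{eq:F}, the set $\Lambda=F^{-1}(\R)$ is the union of the two axes and
the two diagonals. Its complement consists of eight open sectors. On each of
them $F$ is injective, because the argument of \eqref{eq:polar} determines
$\theta$ and its modulus then determines $r$.

On the real axis $F(x)=x^5-30$. The only real fixed point is $2$. The orbit of
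$x$ tends to $+\infty$ if $x>2$, and to $-\infty$ if $x<2$.

\begin{lemma}[Hyperbolic area]\label{lem:area}
Let $\mu$ be the measure $dx\,dy/y^2$ on $\C\setminus\R$. For every Borel set
$T\subseteq\C\setminus\R$,
\[
\mu(F^{-1}(T))=\tfrac45\,\mu(T).
\]
If $\mu(T)<\infty$, then the orbit of Lebesgue almost every point visits $T$
only finitely many times.
\end{lemma}

\begin{proof}
Let $w+30=\rho e^{i\varphi}$ with $\rho>0$ and $\varphi\notin\pi\Z$. By
\eqref{eq:polar}, $w$ has exactly four preimages, one on each of the lines
$\R e^{i\theta_k}$, where $\theta_k=(\varphi+k\pi)/4$ and $0\le k\le3$. The
Jacobian of $F$ with respect to $\mu$ is
\[
J(z)\,\frac{y^2}{(\Im F(z))^2}=\frac{20\sin^2\theta}{\sin^24\theta}.
\]
We use the classical identity $\sum_{k=0}^3\csc^2(\theta+k\pi/4)=16\csc^24\theta$,
which follows by applying $\csc^2\theta+\csc^2(\theta+\pi/2)=4\csc^22\theta$
repeatedly. It shows that the reciprocals of the Jacobians at the four preimages
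add up to $16/20$. The first claim follows by a change of variables. The second
follows from the Borel--Cantelli lemma, since $\sum_n\mu(F^{-n}(T))<\infty$.
\end{proof}

\begin{lemma}\label{lem:lines}
For every non-empty open set $U$ there is $n\ge0$ with
$F^n(U)\cap\Lambda\ne\emptyset$.
\end{lemma}

\begin{proof}
Suppose not. We may take $U$ to be a disc. Each $F^n(U)$ is connected, so it
lies in one of the eight sectors. Hence $F^n$ maps $U$ diffeomorphically onto
its image for every $n$. We show that $U$ has measure zero, which is absurd.

\emph{Step 1: almost every orbit tends to infinity or eventually stays in
$D=\{|z|<3\}$.} Let
\[
T=\{z:\ |z|\ge3,\ |F(z)|<2|z|\}.
\]
On $T$ we have $r^5|\cos\theta|\le30+2r\le12r$, so
$|\cos\theta|\le12r^{-4}\le12/81$. Thus $T$ is disjoint from $\R$, and
\[
\mu(T)=\iint_T\frac{d\theta\,dr}{r\sin^2\theta}<\infty .
\]
By Lemma~\ref{lem:area}, almost every orbit avoids $T$ from some time on. If
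such an orbit is outside $D$ at any later time, then its modulus at least
doubles at each further step.

\emph{Step 2: the points of $U$ whose orbits eventually stay in $D$ form a null
set.} Let $X_m$ be the set of $z\in U$ with $F^n(z)\in D$ for all $n\ge m$. If
$z$ and $F(z)$ lie in $D$, then $J(z)\ge20\cdot27^2/9>2$ by \eqref{eq:jac}. By
injectivity,
\[
9\pi\ge\operatorname{area}F^n(X_m)\ge2^{\,n-m}\operatorname{area}F^m(X_m)
\qquad(n\ge m).
\]
So $F^m(X_m)$ is null, and hence so is $X_m$.

\emph{Step 3: the points of $U$ whose orbits tend to infinity form a null set.}
Let $Y_m$ be the set of $z\in U$ with $|F^n(z)|\ge120$ for all $n\ge m$, and let
$\nu=dx\,dy/|z|^2$. By \eqref{eq:jac}, the Jacobian of $F$ with respect to $\nu$
is $20|F(z)+30|^2/|F(z)|^2$. This exceeds $10$ when $|F(z)|\ge120$. On the other
hand, $|F(z)|\le|z|^5+30$ gives a constant $C$ with $\ln|F^n|\le C\,5^n$ on $U$
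for all $n$. Therefore
\[
2\pi C\,5^n\ge\nu(F^n(Y_m))\ge10^{\,n-m}\,\nu(F^m(Y_m))\qquad(n\ge m),
\]
and $Y_m$ is null.
\end{proof}

Next we define a right inverse of $F$. Put
\[
\Omega=\C\setminus(-\infty,-30],\qquad \Sigma=\{z\ne0:\ |\arg z|<\pi/4\}.
\]
For $w\in\Omega$ write $w+30=\rho e^{i\varphi}$ with $|\varphi|<\pi$, and set
\begin{equation}\label{eq:g}
g(w)=\Bigl(\frac{\rho}{\cos(\varphi/4)}\Bigr)^{1/5}e^{i\varphi/4}.
\end{equation}
Then $g$ is continuous, $F\circ g=\mathrm{id}$, and
$g(\Omega)\subseteq\Sigma\subseteq\Omega$. All points of $\Sigma$ are regular.
The map $g$ preserves the sign of the imaginary part, and
$g(t)=(t+30)^{1/5}$ for $t>0$.

\begin{lemma}\label{lem:inverse}
Let $w\in\Omega$ and $t>0$, and put $e_k=\bigl|\ln|g^k(w)|-\ln g^k(t)\bigr|$ for
$k\ge1$. Then
\begin{equation}\label{eq:inverse}
|\arg g^k(w)|\le\pi4^{-k},\qquad e_k\le4^{1-k}(e_1+4).
\end{equation}
If $\Re w>0$, then $e_1\le\bigl|\ln|w|-\ln t\bigr|+1$. Moreover $g^k\to2$
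uniformly on compact subsets of $\Omega$.
\end{lemma}

\begin{proof}
Write $g^k(w)=z_k=r_ke^{i\theta_k}$ with $|\theta_k|<\pi/4$. On $\Sigma$ we have
$|\arg(z+30)|\le|\arg z|$, so $|\theta_{k+1}|\le|\theta_k|/4$. This gives the
first bound. Next,
\[
r_{k+1}^5=\frac{|z_k+30|}{\cos\theta_{k+1}},\qquad
(r_k+30)\cos\theta_k\le|z_k+30|\le r_k+30 .
\]
Adding $30$ to two positive numbers does not increase the distance between
their logarithms, and $|\ln\cos\theta|\le|\theta|$ for $|\theta|\le\pi/4$. Hence
\[
5e_{k+1}\le e_k+|\theta_k|+|\theta_{k+1}|\le e_k+\tfrac54\pi4^{-k}.
\]
The numbers $a_k=4^{k-1}e_k$ thus satisfy $a_{k+1}\le\frac45a_k+\frac\pi4$. It
follows that $a_k\le\max(a_1,5\pi/4)\le e_1+4$, which is the second bound.

If $\Re w>0$, then $(|w|+30)/\sqrt2\le r_1^5\le\sqrt2\,(|w|+30)$, and the bound
for $e_1$ follows. For the last assertion take $t=2$, and note that $e_1$ is a
continuous function of $w\in\Omega$.
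\end{proof}

The last lemma provides the orbits that return from far away.

\begin{lemma}[Returning points]\label{lem:return}
Let $w_0=2^{11/10}e^{-3\pi i/4}$ and $w_m=g^m(w_0)$. There are regular preimages
$q_m$ of $2$, lying in the open first quadrant, such that $F(q_m)=w_m$ and
\[
R_m:=|q_m|\to\infty,\qquad \frac{\Im q_m}{R_m}\to1 .
\]
There is a constant $C_0$ such that for each $t\ge1$ some $m$ satisfies
$|\ln R_m-\ln t|\le C_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:polar}, $F(w_0)=2$. So all $w_m$ are regular preimages of $2$. They
lie in the open lower half-plane and converge to $2$. By \eqref{eq:F}, the ratio
$\Im w_m/\Im w_{m+1}$ is the value of $4x^2(x^2-y^2)$ at $w_{m+1}$, so it tends
to $64$. Write $w_m+30=\rho_me^{-i\varphi_m}$ with $0<\varphi_m<\pi$. Then
$\rho_m\to32$, $\varphi_m\to0$ and $\varphi_m/\varphi_{m+1}\to64$. Define
\[
q_m=R_m\,e^{i(\pi/2-\varphi_m/4)},\qquad
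R_m=\Bigl(\frac{\rho_m}{\sin(\varphi_m/4)}\Bigr)^{1/5}.
\]
Then $q_m\notin L$, and $F(q_m)=w_m$ by \eqref{eq:polar}. The two limits are
clear. The last assertion holds because $\ln R_{m+1}-\ln R_m\to\frac15\ln64$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:criterion} it is enough to show that $F$ is admissible, with
$p=2$, $\gamma=g$ and $\Omega$ as above. Condition (A1) is part of
Lemma~\ref{lem:inverse}. The closed sector $\cl(\Sigma)$ lies in $\Omega$ and is
mapped onto $\C$ by $F$. On it we have $|F(z)+30|\ge|z|^5/\sqrt2$. So a compact
set $K$ is the image of the compact set $F^{-1}(K)\cap\cl(\Sigma)$, which proves
(A2).

Let $S$ be the closure of the set of regular preimages of $2$. It remains to
prove that $S=\C$.

\emph{Step 1: $S$ contains $[2,\infty)$ and the two rays
$\{re^{\pm3\pi i/4}:r>3\}$.} Fix $a>2$. For each $k\ge1$ put $t=F^k(a)$, so that
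$g^k(t)=a$, and choose $m=m(k)$ with $|\ln R_m-\ln t|\le C_0$. The point
$g^k(q_m)$ is a regular preimage of $2$. By Lemma~\ref{lem:inverse},
\[
|\arg g^k(q_m)|\le\pi4^{-k},\qquad
\bigl|\ln|g^k(q_m)|-\ln a\bigr|\le4^{1-k}(C_0+5).
\]
Letting $k\to\infty$ gives $a\in S$. The points of the two rays are regular, and
$F(re^{\pm3\pi i/4})=r^5/\sqrt2-30>2$ for $r>3$. They lie in $S$ by
Lemma~\ref{lem:closed}.

\emph{Step 2.} Let $A=\{re^{i\theta}:\ r>3,\ |\theta-\pi|<\pi/4\}$. Call a set
$W$ a \emph{gap} if it is open and connected, is contained in
$A\setminus(S\cup\R)$, and has a real point $a<-3$ in its closure. We claim that
there are no gaps.

Let $W$ be a gap. It is disjoint from $\Lambda$, so it consists of regular
points and $F(W)$ is disjoint from $\R$. The set $F(W)$ is connected, and by
Lemma~\ref{lem:closed} it is open and disjoint from $S$. On $A$ we have
$|F|\ge3^5/\sqrt2-30>3$. By Step~1, $F(W)$ therefore lies in a single component
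of the complement of the two rays in $\{|z|>3\}$. The closure of $F(W)$ contains
the real point $F(a)<-3$, so this component is $A$. Thus $F(W)$ is again a gap.
By induction every $F^n(W)$ is disjoint from $\Lambda$, contrary to
Lemma~\ref{lem:lines}.

\emph{Conclusion.} Suppose that a non-empty open set $U_0$ is disjoint from $S$.
By Lemma~\ref{lem:lines} there is a least $n\ge0$ such that $U=F^n(U_0)$ meets
$\Lambda$. The earlier iterates consist of regular points, so $U$ is open and
disjoint from $S$ by Lemma~\ref{lem:closed}. We obtain a contradiction by
producing a gap.

Assume first that $U$ meets $L$. Choose a small open disc $B\subseteq U$,
centered at a non-zero point of $L$, that meets no other line of $\Lambda$. Let
$W=F(B\cap\{x>0\})$. This set is open, connected and disjoint from $S\cup\R$,
and its closure contains $-30$. If $B$ is small enough, then $W\subseteq A$, and
$W$ is a gap.

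Assume now that $U$ misses $L$. Then $F(U)$ is open and disjoint from $S$, and
it meets $\R$. By Step~1 it contains an open interval of $(-\infty,2)$. Choose a
point $a$ of this interval whose orbit avoids $0$; only countably many points
are excluded. The orbit of $a$ then consists of regular points, and $F^j(a)<-3$
for some $j$. By Lemma~\ref{lem:closed}, $F^j(a)\notin S$. As $S$ is closed, the
open upper half of a small disc centered at $F^j(a)$ is a gap.

Hence $S=\C$, and $F$ is admissible. \qed

\section{Higher dimensions}\label{sec:higher}

Every integer $N\ge2$ is a sum of twos and threes. By Lemma~\ref{lem:criterion}
and the admissibility of $F$, Theorem~\ref{thm:higher} is therefore a
consequence of the following proposition.

\begin{proposition}\label{prop:three}
Let $h(t)=t^3+2t$. The map
\[
G(z,t)=\bigl(F(z),\ h(t)-\Im z\bigr)
\]
of $\C\times\R=\R^3$ is admissible.
\end{proposition}

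\begin{proof}
The function $h$ is an odd diffeomorphism of $\R$ with $h'\ge2$. So $(z,t)$ is
regular for $G$ exactly when $z$ is regular for $F$. We use the fixed point
$p=(2,0)$, the open set $\Omega\times\R$, and the right inverse
\[
\gamma(z,t)=\bigl(g(z),\ h^{-1}(t+\Im g(z))\bigr).
\]
Since $|h^{-1}(t)|\le|t|/2$, condition (A1) follows from
Lemma~\ref{lem:inverse}. Condition (A2) follows from the same condition for $F$,
because $h$ is a homeomorphism.

Let $S'$ be the closure of the set of regular preimages of $p$. It suffices to
show that $S'$ contains the line $\{2\}\times\R$. Indeed, by
Lemma~\ref{lem:closed} it then contains $\{z\}\times\R$ for every regular
preimage $z$ of $2$ under $F$, and these $z$ are dense. As $G$ commutes with
$(z,t)\mapsto(\bar z,-t)$, we need only show that $(2,s)\in S'$ for each fixed
$s>0$.

\emph{Choice of a starting point.} Let $w_m$ and $q_m$ be as in
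Lemma~\ref{lem:return}. Put $v_0=h^{-1}(\Im w_0)$, so that $G(w_0,v_0)=p$, and
put $(w_m,v_m)=\gamma^m(w_0,v_0)$. Then $v_m\to0$. With
$\tau_m=h^{-1}(v_m+\Im q_m)$, the point $(q_m,\tau_m)$ is a regular preimage of
$p$, and $\tau_m^3/R_m\to1$. By Lemma~\ref{lem:return} there is a constant $C_1$
such that for each large $k$ we can choose $m=m(k)\to\infty$ with
\begin{equation}\label{eq:choice}
|\ln\tau_m-\ln h^k(s)|\le C_1 .
\end{equation}
We prove that $\gamma^k(q_m,\tau_m)\to(2,s)$ as $k\to\infty$.

\emph{The first coordinate.} By \eqref{eq:choice}, $\ln R_m=O(3^k)$.
Lemma~\ref{lem:inverse} with $t=2$ gives $\arg g^k(q_m)\to0$ and
\[
\bigl|\ln|g^k(q_m)|-\ln2\bigr|=O\bigl((3/4)^k\bigr).
\]
So $g^k(q_m)\to2$.

\emph{The second coordinate.} Write $\gamma^j(q_m,\tau_m)=(z_j,u_j)$, and let
$t_j=h^{-j}(\tau_m)>0$. We show that $t_k\to s$ and $u_k-t_k\to0$.

The logarithmic derivative $th'(t)/h(t)=(3t^2+2)/(t^2+2)$ is at least $1$ for
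$t>0$, and at least $2$ for $t\ge\sqrt2$. Hence $h^k(b)/h^k(a)\to\infty$
whenever $0<a<b$. If $0<a<s<b$, then \eqref{eq:choice} gives
$h^k(a)<\tau_m<h^k(b)$ for large $k$. Thus $t_k\to s$.

For large $k$ we have $|z_0|=R_m\le3(1+t_0)^3$. Suppose that
$|z_j|\le3(1+t_j)^3$. Since $1+t_j\le(1+t_{j+1})^3$, formula \eqref{eq:g} gives
\[
|z_{j+1}|^5\le\sqrt2\,(|z_j|+30)\le33\sqrt2\,(1+t_j)^3\le3^5(1+t_{j+1})^9 .
\]
By induction, $|z_j|\le3(1+t_j)^2\le3h'(t_j)$ for all $j\ge1$. Together with
\eqref{eq:inverse} this yields
\begin{equation}\label{eq:im}
0<\Im z_j\le3\pi4^{-j}h'(t_j)\qquad(j\ge1).
\end{equation}
Put $\delta_j=u_j-t_j$. Then $\delta_0=0$ and
$h(u_{j+1})-h(t_{j+1})=\delta_j+\Im z_{j+1}$, so all $\delta_j$ are
non-negative. As $h$ is convex on $[0,\infty)$, \eqref{eq:im} gives
\[
\delta_{j+1}\le\frac{\delta_j+\Im z_{j+1}}{h'(t_{j+1})}
\le\frac{\delta_j}2+3\pi4^{-j-1}.
\]
Therefore $\delta_k\le3\pi2^{-k}$, and $u_k\to s$.

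Each point $\gamma^k(q_m,\tau_m)$ is a regular preimage of $p$. Hence
$(2,s)\in S'$.
\end{proof}

\section{Further remarks and open problems}\label{sec:problems}

\subsection*{Typical orbits}
The points with a dense orbit under $F$ form a residual set. From the point of
view of measure, however, they are exceptional.

\begin{proposition}\label{prop:null}
The set of points whose orbit under $F$ is dense has Lebesgue measure zero.
\end{proposition}

\begin{proof}
A closed disc disjoint from $\R$ has finite hyperbolic area, and a dense orbit
visits it infinitely often. Apply Lemma~\ref{lem:area}.
\end{proof}

\subsection*{The degree}
Theorem~\ref{thm:higher} is optimal with respect to the dimension. We make no
such claim for the degree, which was chosen to keep the proof simple.

\begin{problem}
What is the least degree of a mixing polynomial map of $\R^2$?
\end{problem}

\subsection*{Complex maps and invertible maps}
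Our results concern real spaces only. The proof uses the fact that the action
$\theta\mapsto4\theta$ on real directions has no critical points, whereas a
rational map of the Riemann sphere of degree at least two always has some.

\begin{problem}
Does some complex polynomial map of $\C^2$ have a dense orbit?
\end{problem}

\noindent The maps constructed here are also not proper, since the unbounded
sequence $q_m$ of Lemma~\ref{lem:return} has a bounded image. An invertible
example would have to bring orbits back from infinity gradually.

\begin{problem}
Is there, for some $N$, a polynomial automorphism of $\R^N$ with a dense orbit?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ber}
N.~C. Bernardes Jr., \emph{On orbits of polynomial maps in Banach spaces},
Quaest. Math. \textbf{21} (1998), 311--318.

\bibitem{BP}
N.~C. Bernardes Jr. and A.~Peris, \emph{On the existence of polynomials with
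chaotic behaviour}, J. Funct. Spaces Appl. \textbf{2013} (2013), Art. ID 320961.

\bibitem{Bes}
A.~S. Besicovitch, \emph{A problem on topological transformation of the plane},
Fund. Math. \textbf{28} (1937), 61--65.

\bibitem{CM}
R.~Cardeccia and S.~Muro, \emph{Hypercyclic homogeneous polynomials on
$H(\C)$}, J. Approx. Theory \textbf{226} (2018), 60--72.

\bibitem{DG}
J.~Diller and V.~Guedj, \emph{Regularity of dynamical Green's functions},
Trans. Amer. Math. Soc. \textbf{361} (2009), 4783--4805.

\bibitem{DDS}
T.-C. Dinh, R.~Dujardin and N.~Sibony, \emph{On the dynamics near infinity of
some polynomial mappings in $\C^2$}, Math. Ann. \textbf{333} (2005), 703--739.

\bibitem{GP}
K.-G. Grosse-Erdmann and A.~Peris Manguillot, \emph{Linear chaos},
Universitext, Springer, London, 2011.

\bibitem{Mar}
F.~R. Marotto, \emph{Snap-back repellers imply chaos in $\R^n$},
J. Math. Anal. Appl. \textbf{63} (1978), 199--223.

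\bibitem{Mis}
M.~Misiurewicz, \emph{On iterates of $e^z$}, Ergodic Theory Dynam. Systems
\textbf{1} (1981), 103--106.

\bibitem{Per}
A.~Peris, \emph{Chaotic polynomials on Banach spaces}, J. Math. Anal. Appl.
\textbf{287} (2003), 487--493.

\bibitem{Rol}
S.~Rolewicz, \emph{On orbits of elements}, Studia Math. \textbf{32} (1969),
17--22.

\bibitem{SR}
Z.~Shen and L.~Rempe-Gillen, \emph{The exponential map is chaotic: an
invitation to transcendental dynamics}, Amer. Math. Monthly \textbf{122}
(2015), 919--940.

\end{thebibliography}

\end{document}
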